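\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\ta}{{\mathtt a}}
\newcommand{\tc}{{\mathtt c}}
\newcommand{\td}{{\mathtt d}}
\newcommand{\tp}{{\mathtt p}}
\newcommand{\tR}{{\mathtt R}}
\newcommand{\bK}{{\mathbf K}}
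\newcommand{\bj}{{\mathbf j}}
\newcommand{\g}{\gamma}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{{\mathrm i}}
\newcommand{\id}{{\mathrm{Id}}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}

\title{A short proof of reducibility and nonlinear stability\\ for a quasi-periodically forced NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haus, Langella, Maspero and Procesi proved reducibility for a Schr\"odinger operator on $\T^2$ with a small quasi-periodic traveling wave potential, together with an asymptotic expansion of its frequencies. They deduced Melnikov conditions of every order and long time stability for a forced NLS. We give a short, self-contained proof of these results. The Fourier index is treated as one more Lipschitz parameter, for a suitable metric on $\Z^2$. This replaces the quasi-T\"oplitz calculus, and the expansion is read off from the eigenvalue equation once the iteration is over.
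\end{abstract}

\section{Introduction and main results}

The cubic Schr\"odinger equation
\[
\im\partial_t v=-\Delta v+|v|^2v,\qquad x\in\T^2:=(\R/2\pi\Z)^2,
\]
has many invariant tori. The time that a solution spends near one of them depends on the resonances among the frequencies $\Omega_j$, $j\in\Z^2$, of the linearized equation. Such resonances are hard to exclude when $\Omega_j-|j|^2$ has no limit as $|j|\to\infty$, because infinitely many essentially different conditions then correspond to each Fourier mode in time.

For plane waves the frequencies are explicit, and long time stability was proved in \cite{FGL}. For small finite gap solutions, treated in \cite{MP}, one direction of the lattice is exceptional. For two dimensional quasi-periodic solutions such as those of \cite{PP}, every rational direction plays a role. To isolate this difficulty, Haus, Langella, Maspero and Procesi \cite{HLMP} introduced a forced model and proved two theorems about it. The purpose of this paper is to give a simpler proof of both.

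\paragraph{The results.}
We write $|\cdot|$ for the Euclidean norm, $\jap{x}:=\max(1,|x|)$ and $\vec 1:=(1,\dots,1)\in\Z^d$. Fix $\ta>0$, $\tp>d/2$ and an integer $d\times2$ matrix $\bK$ of maximal rank, and put $\pi(\ell):=\bK^T\ell\in\Z^2$ for $\ell\in\Z^d$. The model is
\begin{equation}\label{NLS}
\im u_t=-\Delta u+V(\omega t+\bK x)u+\partial_{y_2}P(\omega t+\bK x,u,\bar u),\qquad \omega\in\tR:=[-1,1]^d,
\end{equation}
under the following hypotheses.
\begin{itemize}
\item[(H$V$)] The function $V(\f)=\sum_{\ell\in\Z^d}V_\ell e^{\im\ell\cdot\f}$ is real valued, $V_\ell=0$ whenever $\pi(\ell)=0$ or $\ell\cdot\vec1\ne0$, and
\[
\|V\|_{\ta,\tp}^2:=\sum_\ell e^{2\ta|\ell|}\jap\ell^{2\tp}|V_\ell|^2<\infty.
\]
\item[(H$P$)] The function $P(\f,y_1,y_2)=\sum P_{\ell,d_1,d_2}e^{\im\ell\cdot\f}y_1^{d_1}y_2^{d_2}$ satisfies, for some $\mathtt r_0>0$,
\[
\sum|P_{\ell,d_1,d_2}|e^{\ta|\ell|}\mathtt r_0^{d_1+d_2}<\infty,\qquad
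P(\f+t\vec1,e^{\im t}y_1,e^{-\im t}y_2)=P(\f,y_1,y_2),
\]
and the nonlinear term $\partial_{y_2}P$ vanishes to order at least two at $y=0$.
\end{itemize}
We identify a function on $\T^2$ with its coefficients in the basis $e_j:=e^{\im j\cdot x}$. The phase space $\fH^p$ is defined by the norm
\[
\|u\|_p:=\sum_j|u_j|+\Big(\sum_j(1+|j|)^{2p}|u_j|^2\Big)^{1/2}.
\]
It is an algebra, by Young's inequality. Solutions are continuous curves in $\fH^p$ that satisfy Duhamel's formula. By a Cantor-like set we mean a compact, totally disconnected set.

\begin{theorem}\label{thm:stab}
Fix $p>0$. There are $\epsilon_*,C>0$ with the following property. Assume {\rm(H$V$)} and {\rm(H$P$)}, and let
\begin{equation}\label{small}
0<\g<1,\qquad \epsilon:=\g^{-1}\|V\|_{\ta,\tp}<\epsilon_*.
\end{equation}
Then there are $r_*,T_*>0$ and a Cantor-like set $\cC'\subset\tR$, with $\meas(\tR\setminus\cC')\le C\g$, such that for $\omega\in\cC'$, $0<r<r_*$ and $\|u(0)\|_p\le r$ the solution of \eqref{NLS} exists and satisfies
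\[
\|u(t)\|_p\le2r\qquad\text{for }|t|\le T_*r^{-2}.
\]
\end{theorem}

The second theorem, on which the first one rests, concerns the operator $\fL:=-\Delta+V(\omega t+\bK x)$. For an invertible time dependent operator $G$ we set
\[
G_*\fL:=-\im G^{-1}\dot G+G^{-1}\fL G.
\]
Fix $0<\delta<1$ and $0<\mu\le1-\delta$. The next definition comes from \cite{HLMP}.

\begin{definition}[Generators]
A generator is a primitive vector of $\Z^2$ whose first nonzero entry is positive. For $j\ne0$, let $v(j)$ minimize $|v\cdot j|$ among the generators with $|v|\le|j|^\delta$, ties being broken lexicographically. We set $v(0):=(0,1)$ and $b(j):=v(j)\cdot j$.
\end{definition}

\begin{theorem}\label{thm:red}
Fix $p>0$. There are positive constants $\epsilon_*,C$ and $\tau_N,c_N$ $(N\ge3)$ with the following property. If {\rm(H$V$)} and \eqref{small} hold, there are a Cantor-like set $\cC\subset\tR$, with $\meas(\tR\setminus\cC)\le C\g$, and Lipschitz functions $\Omega_j:\tR\to\R$ such that:
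\begin{itemize}
\item[(i)] For $\omega\in\cC$ there is an operator $G=G(\omega t)$, with $G(\f)$ analytic in $\f\in\T^d$, satisfying
\[
G_*\fL=\diag(\Omega_j),\qquad \|G(\f)^{\pm1}-\id\|_{\cL(\fH^p)}\le C\epsilon.
\]
\item[(ii)] For all $\omega\in\tR$ and $j\in\Z^2$,
\begin{equation}\label{expansion}
\Omega_j=|j|^2+\frac{\varpi(v(j),b(j),\omega)}{\jap{b(j)}^2}e^{-\kappa|v(j)|}
+\frac{\Theta^{(1)}(j,\omega)}{\jap{b(j)}\jap j^\mu}+\frac{\Theta^{(2)}(j,\omega)}{\jap j^{2\mu}},
\end{equation}
where $|\varpi|+|\Theta^{(1)}|+|\Theta^{(2)}|\le C\epsilon\|V\|_{\ta,\tp}$, and $\kappa>0$ depends only on $\ta$ and $\bK$.
\item[(iii)] For each $N\ge3$ there is a Cantor-like set $\cC_N\subseteq\cC$, with $\meas(\tR\setminus\cC_N)\le c_N\g$, on which
\begin{equation}\label{melnikov}
\Big|\omega\cdot\ell+\sum_j\Omega_jL_j\Big|\ge\g\jap\ell^{-\tau_N}
\end{equation}
for all $(\ell,L)\in\Z^d\times\Z^{\Z^2}$ with $\sum_j|L_j|\le N$ and $(\ell,\sum_j|j|^2L_j)\ne(0,0)$.
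\end{itemize}
\end{theorem}

These statements contain Theorems 1.4 and 1.8 of \cite{HLMP}, in the numbering of the arXiv version.\footnote{Two conventions should be pointed out. The nonlinear equation of \cite{HLMP} is obtained from \eqref{NLS} by $(t,\omega)\mapsto(-t,-\omega)$, which does not affect Theorem \ref{thm:stab}. Also, we read the order of vanishing in (H$P$) as a condition on the nonlinear term, which is how it is used in \cite[Section 6]{HLMP}. Arbitrary quadratic terms in $P$ cannot be allowed: for $V=0$ and $P=A(e^{2\im\f_1}y_2^2+e^{-2\im\f_1}y_1^2)$ with $A$ large, there are exponentially growing plane waves for all $\omega\in\tR$.}
There $\mu=1-2\delta$, the bound in (ii) is $2\|V\|_{\ta,\tp}$, and (iii) is stated for the pairs $(\ell,L)$ that conserve mass and momentum. Note that $\epsilon_*$ depends neither on $\g$ nor on $N$.

Reducibility of Schr\"odinger operators on higher dimensional tori is due to Eliasson and Kuksin \cite{EK1}. It relies on their T\"oplitz--Lipschitz matrices \cite{EK2}, whose entries have limits along rational directions. Procesi and Xu \cite{PX} developed an alternative, the quasi-T\"oplitz functions. Higher order Melnikov conditions appear in \cite{HSY} for the NLS with a convolution potential, where infinitely many parameters are available.

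The only proof of Theorem \ref{thm:red} that we know is the original one. It carries the three-term structure of \eqref{expansion} through the whole KAM iteration. This requires a scale of operator classes with their product rules, a preliminary regularizing conjugation, a matching decomposition of the solution of the homological equation, and a second family of small divisor conditions. None of these is needed here. We use three observations instead.
\begin{enumerate}
\item Declare two points of $\Z^2$ to be close if they lie on the same lines $k\cdot x=n$ with small integer coefficients. The truncated inverses of the small divisors are Lipschitz in $j$ for this metric. Hence the usual KAM scheme with a Lipschitz parameter applies, the parameter being $(\omega,j)$.
\item After the iteration, one substitution in the eigenvalue equation gives the exact formula
\[
\Omega_j=|j|^2+\sum_{k,k'\ne0}\frac{F_{k,k'}(\omega,j)}{(1+2k\cdot j)(1+2k'\cdot j)},
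\]
with Lipschitz coefficients that decay exponentially in $k,k'$. Sorting the terms by how many of $k,k'$ are parallel to $v(j)$ gives \eqref{expansion}.
\item The Lipschitz property alone implies \eqref{melnikov}, by a pigeonhole argument.
\end{enumerate}

Several ingredients are borrowed. The metric encodes the geometry of \cite{EK2,PX,HLMP}. In particular, finding a gap between scales and then imposing one condition for each affine subspace is the idea behind the ``cuts'' of \cite{PX}, and we use Cramer's rule as in \cite{HLMP}. KAM diagonalization over a Banach algebra of sequences or functions goes back to \cite{Po,BLS}. Cutting off the divisors, and stating the non-resonance conditions in terms of the final eigenvalues, are standard devices; see for instance \cite{BM,BBM}. The cancellation between the modes $k$ and $-k$ is classical for periodic Schr\"odinger operators; see for instance \cite{FKT}. The last section is a quadratic normal form in the manner of Shatah \cite{Sh}. No result of these papers is used in the proofs.

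\section{Functional setting}

From now on $0<\g<1$. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $d,\bK,\ta,p,\delta$ and on an exponent $\tau>0$. The exponent will be fixed in Section \ref{sec:meas}, in terms of $d$ alone. Any further dependence is shown by a subscript.

\subsection{Momentum preserving operators}
We consider operators of the form
\begin{equation}\label{op}
M(\f)e_j=\sum_{\ell\in\Z^d}M_\ell(\omega,j)\,e^{\im\ell\cdot\f}\,e_{j+\pi(\ell)},\qquad M_\ell=0\ \text{ if }\ \ell\cdot\vec1\ne0.
\end{equation}
Their composition is given by
\begin{equation}\label{product}
(MM')_\ell(\omega,j)=\sum_{\ell_1+\ell_2=\ell}M_{\ell_1}(\omega,j+\pi(\ell_2))\,M'_{\ell_2}(\omega,j).
\end{equation}
A function $\lambda(\omega,j)$ is identified with the diagonal operator whose only coefficient is $M_0=\lambda$. Multiplication by $V(\f+\bK x)$ has the constant coefficients $V_\ell$ and is denoted by $V$.

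Let $D:=-\im\omega\cdot\partial_\f-\Delta$. The relation $G_*\fL=-\Delta+\lambda$ follows from
\begin{equation}\label{conj}
(D+V)G=G(D+\lambda).
\end{equation}
All identities involving $D$ are meant on $C^\infty(\T^d\times\T^2)$, for a fixed $\omega$.

\subsection{A metric on $\Z^2$}
\begin{definition}
An integer line is a set $\{x\in\R^2:k\cdot x=n\}$ with $k\in\Z^2\setminus\{0\}$ and $n\in\Z$. Its height is the least value of $\max(|k|,|n|)$ among such equations. It separates two points if it contains exactly one of them. We set $\rho(j,j):=0$ and, for $j\ne j'$ in $\Z^2$,
\[
\rho(j,j')^{-1}:=\text{the least height of an integer line that separates $j$ and $j'$}.
\]
\end{definition}
A line that separates $j$ from $j''$ separates $j'$ from one of them, so $\rho$ is an ultrametric. We shall also use that, if $v,k\in\Z^2$ are linearly independent, then $|\det(v,k)|\ge1$ and Cramer's rule gives
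\begin{equation}\label{cramer}
|x|\le|v|\,|k\cdot x|+|k|\,|v\cdot x|,\qquad x\in\R^2.
\end{equation}

\begin{lemma}\label{lem:metric}
Let $j,j',m,k,v\in\Z^2$, with $v\neq0$.
\begin{itemize}
\item[(i)] $\rho(j+m,j'+m)\le(1+|m|)\rho(j,j')$.
\item[(ii)] If $k\cdot j\ne k\cdot j'$, then $\jap{k\cdot j}^{-1}\le|k|\,\rho(j,j')$.
\item[(iii)] If $v\cdot j=v\cdot j'=b$ and $|j|\le|j'|$, then $\rho(j,j')\le2|v|\jap b\jap j^{-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Translation by $-m$ turns $k\cdot x=n$ into $k\cdot x=n-k\cdot m$, so it multiplies heights by at most $1+|m|$.

(ii) The line $k\cdot x=k\cdot j$ separates the two points and has height at most $|k|\jap{k\cdot j}$.

(iii) Suppose that $k\cdot x=n$ separates the two points. Then $k$ is not parallel to $v$. Applying \eqref{cramer} to the point on the line, we get $\jap j\le2|v|\jap b\max(|k|,|n|)$.
\end{proof}

\subsection{The Lipschitz norm}
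We give $\tR\times\Z^2$ the distance $\g^{-1}|\omega-\omega'|+\rho(j,j')$. Let $\cB$ be the Banach algebra of bounded Lipschitz functions $f:\tR\times\Z^2\to\C$, with norm $\|f\|:=|f|_\infty+\Lip f$.

\begin{definition}
For $a>0$, let $\cL_a$ be the space of operators \eqref{op} such that
\[
|M|_a:=\sum_\ell e^{a|\ell|}\big(w_\ell|M_\ell|_\infty+\Lip M_\ell\big)<\infty,\qquad w_\ell:=1+|\pi(\ell)|.
\]
\end{definition}

\begin{lemma}[Algebra property]\label{lem:alg}
The space $\cL_a$ is a Banach algebra: $|MM'|_a\le|M|_a|M'|_a$. For every $q\ge0$, the map $\f\mapsto M(\f)\in\cL(\fH^q)$ is analytic on $|\operatorname{Im}\f|<a/2$, where its norm is $\lesssim_{a,q}|M|_a$.
\end{lemma}
\begin{proof}
We have $w_{\ell_1+\ell_2}\le w_{\ell_1}w_{\ell_2}$. By Lemma \ref{lem:metric}(i), the term $(\ell_1,\ell_2)$ of \eqref{product} contributes to $|MM'|_a$ at most $e^{a|\ell_1|+a|\ell_2|}$ times
\[
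w_{\ell_1}w_{\ell_2}|M_{\ell_1}|_\infty|M'_{\ell_2}|_\infty+w_{\ell_2}(\Lip M_{\ell_1})|M'_{\ell_2}|_\infty+|M_{\ell_1}|_\infty\Lip M'_{\ell_2}.
\]
Summing gives the first claim. The second holds because the shift $e_j\mapsto e_{j+\pi(\ell)}$ has norm at most $w_\ell^q$ on $\fH^q$.
\end{proof}

We write $\Pi_{|\ell|>K}$ and $\Pi_{0<|\ell|\le K}$ for the projections on the indicated modes. For $0<a'<a$,
\begin{equation}\label{tail}
|\Pi_{|\ell|>K}M|_{a'}\le e^{-(a-a')K}|M|_a.
\end{equation}

\section{The homological equation}

For $\lambda\in\cB$ and $S\in\cL_a$, the commutator $[D+\lambda,S]$ has the coefficients $\td^\lambda_\ell S_\ell$, where
\[
\td^\lambda_\ell(\omega,j):=\omega\cdot\ell+|j+\pi(\ell)|^2-|j|^2+\lambda(\omega,j+\pi(\ell))-\lambda(\omega,j).
\]

\begin{proposition}\label{prop:hom}
Let $\nu:=2\tau+3$. There is $C_0\ge1$, depending only on $d$ and $\bK$, with the following property. If $\|\lambda\|\le\g$, $K\ge1$ and $W\in\cL_a$, there is $S\in\cL_a$ such that
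\[
|S|_a\le C_0\g^{-1}K^\nu|W|_a,
\]
and such that $[D+\lambda,S]=-\Pi_{0<|\ell|\le K}W$ for every $\omega$ satisfying
\begin{equation}\label{nonres}
|\td^\lambda_\ell(\omega,j)|\ge\tfrac12\g K^{-\tau}\qquad\text{for all }j\in\Z^2,\ 0<|\ell|\le K.
\end{equation}
\end{proposition}
\begin{proof}
Let $\eta:=\frac12\g K^{-\tau}$ and $\chi(z):=\bar z/\max(|z|,\eta)^2$ for $z\in\C$. Then $\chi(z)=1/z$ for $|z|\ge\eta$, the Lipschitz constant of $\chi$ is $\eta^{-2}$, and $|\chi(z)|\le\eta^{-1}\jap z^{-1}$. Set $S_\ell:=-\chi(\td^\lambda_\ell)W_\ell$ for $0<|\ell|\le K$, and $S_\ell:=0$ otherwise. The equation holds under \eqref{nonres}. Since $|\chi|\le\eta^{-1}$, it remains to show that $\Lip\chi(\td_\ell^\lambda)\lesssim\g^{-1}K^\nu$.

Put $k:=\pi(\ell)$ and write $\td_\ell^\lambda=2k\cdot j+f$. Then $|f|_\infty\lesssim K^2$ and, by Lemma \ref{lem:metric}(i), $\Lip f\lesssim\g K$. Consider two points $(\omega,j)$ and $(\omega',j')$.

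If $k\cdot j=k\cdot j'$, the two values of $\chi(\td_\ell^\lambda)$ differ by at most $\eta^{-2}\Lip f\lesssim\g^{-1}K^{2\tau+1}$ times the distance between the points.

If $k\cdot j\ne k\cdot j'$, we bound the two values separately. Since $\jap{k\cdot j}\lesssim K^2\jap{\td^\lambda_\ell(\omega,j)}$, Lemma \ref{lem:metric}(ii) gives
\[
|\chi(\td_\ell^\lambda(\omega,j))|\lesssim\eta^{-1}K^2\jap{k\cdot j}^{-1}\lesssim\g^{-1}K^{\tau+3}\rho(j,j').
\]
By symmetry, the same bound holds at $(\omega',j')$.
\end{proof}

\section{The KAM reduction scheme}

In the rest of the paper $a:=\ta/4$.

\begin{theorem}[Reducibility]\label{thm:kam}
Assume {\rm(H$V$)} and \eqref{small}, with $\epsilon_*$ small enough. There are $\lambda\in\cB$ and an invertible $G\in\cL_a$, with
\[
\|\lambda\|\le\g,\qquad|G^{\pm1}-\id|_a\lesssim\epsilon,
\]
such that \eqref{conj} holds and $\lambda(\omega,\cdot)$ is real for every $\omega$ in
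\[
\cO_\infty:=\{\omega\in\tR:\ |\td^\lambda_\ell(\omega,j)|\ge\g|\ell|^{-\tau}\ \text{ for all }\ell\ne0,\ j\in\Z^2\}.
\]
\end{theorem}
\begin{proof}
\emph{The iteration.} Let $\beta:=2^{-\nu-1}$, choose $K_0\ge1$ with $e^{-aK_0/2}\le\beta/4$, and set
\[
a_n:=a(1+2^{-n}),\qquad K_n:=2^nK_0,\qquad\e_0:=\g^{-1}|V|_{a_0},\qquad s:=C_0K_0^\nu\e_0.
\]
Since $|V_\ell|\le\g\epsilon e^{-\ta|\ell|}$, we have $s\lesssim\epsilon$. We take $\epsilon_*$ so small that $s\le\beta/8$.

Starting from $\lambda_0:=0$ and $W_0:=V$, we construct $\lambda_n\in\cB$ and $W_n\in\cL_{a_n}$ such that
\begin{equation}\label{ind}
\|\lambda_n\|\le\g\e_0\sum_{0\le m<n}\beta^m\le\g,\qquad |W_n|_{a_n}\le\g\e_0\beta^n.
\end{equation}
(In this proof the subscripts of operators count the steps.) Given $\lambda_n$ and $W_n$, Proposition \ref{prop:hom} with $K=K_n$ provides $S_n$ with $|S_n|_{a_n}\le2^{-n}s\le\frac12$. Let $\zeta_n\in\cB$ be the coefficient of $W_n$ with $\ell=0$, and put
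\begin{equation}\label{step}
\lambda_{n+1}:=\lambda_n+\zeta_n,\qquad W_{n+1}:=(\id+S_n)^{-1}\big(\Pi_{|\ell|>K_n}W_n+W_nS_n-S_n\zeta_n\big).
\end{equation}
We have $\|\zeta_n\|\le|W_n|_{a_n}$ and $(a_n-a_{n+1})K_n=aK_0/2$. Thus Lemma \ref{lem:alg} and \eqref{tail} give
\[
|W_{n+1}|_{a_{n+1}}\le2(\beta/4+2s)|W_n|_{a_n}\le\beta|W_n|_{a_n},
\]
which proves \eqref{ind} for $n+1$.

It follows that $\lambda_n\to\lambda$ in $\cB$, with $\|\lambda\|\le\g$ and $\|\lambda-\lambda_n\|\le2\g\e_0\beta^n$. The products $G_n:=(\id+S_0)\cdots(\id+S_{n-1})$ converge in $\cL_a$ to some $G$ with $|G-\id|_a\le e^{2s}-1\le\frac12$. The bound on $G^{-1}$ follows from the Neumann series.

\emph{The conjugation.} Let $\omega\in\cO_\infty$. Since $8\e_0\beta^nK_n^\tau\le8s\le1$, for $0<|\ell|\le K_n$ we have
\[
|\td_\ell^{\lambda_n}(\omega,j)|\ge\g K_n^{-\tau}-4\g\e_0\beta^n\ge\tfrac12\g K_n^{-\tau}.
\]
So $S_n$ solves its homological equation at $\omega$. Together with \eqref{step}, this gives
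\[
(D+\lambda_n+W_n)(\id+S_n)=(\id+S_n)(D+\lambda_{n+1}+W_{n+1}).
\]
Hence $(D+V)G_n=G_n(D+\lambda_n+W_n)$, and Lemma \ref{lem:alg} allows us to pass to the limit and obtain \eqref{conj}.

Finally, $e^{-\im t(|j|^2+\lambda(\omega,j))}G(\omega t)e_j$ is a smooth solution of $\im u_t=\fL u$. Its $L^2$ norm is constant because $V$ is real. The $L^2$ norm of $G(\omega t)e_j$ is bounded above and away from zero, so $\lambda(\omega,j)\in\R$.
\end{proof}

\section{Asymptotics of the frequencies}

Let $\tc^{-1}$ be the operator norm of $\bK^T$, so that $\tc|\pi(\ell)|\le|\ell|$, and let $\kappa:=a\tc/4$. For $k\in\Z^2\setminus\{0\}$ define $z_k=z_k(j):=(1+2k\cdot j)^{-1}$. The denominator is an odd integer, and
\begin{equation}\label{z}
|z_k|\le\jap{k\cdot j}^{-1},\qquad z_k+z_{-k}=2z_kz_{-k}.
\end{equation}

\begin{proposition}\label{prop:formula}
In the setting of Theorem \ref{thm:kam}, there are $F_{k,k'}\in\cB$, for $k,k'\in\Z^2\setminus\{0\}$, such that
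\begin{gather}
\sum_{k,k'}e^{2\kappa(|k|+|k'|)}\|F_{k,k'}\|\lesssim\g\epsilon^2,\label{Fbound}\\
\lambda(\omega,j)=\sum_{k,k'}F_{k,k'}(\omega,j)\,z_k(j)\,z_{k'}(j)\qquad\text{for }\omega\in\cO_\infty,\ j\in\Z^2.\label{formula}
\end{gather}
\end{proposition}
\begin{proof}
Let $\cW$ be the commutative Banach algebra of series $f=\sum_\ell f_\ell e^{\im\ell\cdot\theta}$ with $f_\ell\in\cB$, under the pointwise product and the norm $\|f\|_\cW:=\sum_\ell e^{a|\ell|}\|f_\ell\|$. Denote by $f^\circ$ the part of $f$ with $\pi(\ell)=0$, and by $\int f$ the mean over $\theta\in\T^d$. Let $\psi\in\cW$ be the series whose coefficients are those of $G$ in \eqref{op}. For $\epsilon_*$ small,
\begin{equation}\label{psi}
\|\psi-1\|_\cW\lesssim\epsilon,\qquad\|\psi^\circ-1\|_\cW\le\tfrac12,\qquad\|V\psi\|_\cW+\|V/\psi^\circ\|_\cW\lesssim\g\epsilon.
\end{equation}
Fix $\omega\in\cO_\infty$ and $j$, and evaluate all elements of $\cB$ at $(\omega,j)$. Applying \eqref{conj} to $e_j$ gives the eigenvalue equation
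\begin{equation}\label{eigen}
\big(\omega\cdot\ell+2\pi(\ell)\cdot j+|\pi(\ell)|^2-\lambda\big)\psi_\ell+(V\psi)_\ell=0,\qquad\ell\in\Z^d.
\end{equation}

\emph{The modes with $\pi(\ell)=0$.} For these, \eqref{eigen} reads $\lambda\psi^\circ=-\im\omega\cdot\partial_\theta\psi^\circ+(V\psi)^\circ$. Divide by $\psi^\circ$ and take the mean. The derivative of the periodic function $\log\psi^\circ$ has mean zero, and $1/\psi^\circ$ has only modes in $\ker\pi$. Therefore
\begin{equation}\label{mean}
\lambda=\int(V/\psi^\circ)\,\psi.
\end{equation}

\emph{The modes with $\pi(\ell)\ne0$.} Let $Z$ multiply the mode $\ell$ by $z_{\pi(\ell)}$ if $\pi(\ell)\ne0$, and by $0$ otherwise. Let $A$ be the operator with matrix
\[
A_{\ell,\ell'}:=\big(1+\lambda-\omega\cdot\ell-|\pi(\ell)|^2\big)\mathbf 1_{\ell=\ell'}-V_{\ell-\ell'}.
\]
Then \eqref{eigen} gives $\psi=\psi^\circ+ZA\psi$. Since $Z$ annihilates the modes in $\ker\pi$ and commutes with multiplication by $\psi^\circ$, we have $ZA\psi^\circ=-\psi^\circ\,ZV$. Substituting the equation for $\psi$ into itself, we obtain
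\[
\psi=\psi^\circ-\psi^\circ\,ZV+ZAZA\psi.
\]
We insert this in \eqref{mean}. We have $\int V=0$. Pairing $\ell$ with $-\ell$ and using \eqref{z}, we also have $\int V\,ZV=\sum_{\pi(\ell)\ne0}|V_\ell|^2z_{\pi(\ell)}z_{-\pi(\ell)}$. Hence
\[
\lambda=\sum_{\pi(\ell),\pi(\ell')\ne0}f_{\ell,\ell'}\,z_{\pi(\ell)}z_{\pi(\ell')},\qquad
f_{\ell,\ell'}:=(V/\psi^\circ)_{-\ell}\,A_{\ell,\ell'}\,(A\psi)_{\ell'}-|V_\ell|^2\mathbf 1_{\ell'=-\ell}.
\]

\emph{The estimate.} The last formula defines $f_{\ell,\ell'}$ on all of $\tR\times\Z^2$, as an element of $\cB$. We have $\|A_{\ell,\ell'}\|\lesssim\jap\ell^2$. By \eqref{psi}, $\|(A\psi)_{\ell'}\|\lesssim\epsilon\jap{\ell'}^2e^{-a|\ell'|}$ for $\ell'\ne0$, and so
\[
\|f_{\ell,\ell'}\|\lesssim\g\epsilon^2\jap\ell^2\jap{\ell'}^2e^{-a(|\ell|+|\ell'|)}.
\]
Let $F_{k,k'}$ be the sum of the $f_{\ell,\ell'}$ with $\pi(\ell)=k$ and $\pi(\ell')=k'$. Then \eqref{formula} holds, and \eqref{Fbound} follows from $2\kappa|\pi(\ell)|\le a|\ell|/2$.
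\end{proof}

We now define the frequencies, for all $\omega\in\tR$, by
\begin{equation}\label{Omega}
\Omega_j(\omega):=|j|^2+\re\sum_{k,k'}F_{k,k'}(\omega,j)\,z_k(j)\,z_{k'}(j).
\end{equation}
They are Lipschitz in $\omega$ by \eqref{Fbound}, and they equal $|j|^2+\lambda(\omega,j)$ on $\cO_\infty$.

\begin{proposition}\label{prop:exp}
The functions \eqref{Omega} satisfy Theorem \ref{thm:red}(ii).
\end{proposition}
\begin{proof}
Let $v$ be a generator and $b\in\Z$. The line $v\cdot x=b$ contains infinitely many lattice points. By Lemma \ref{lem:metric}(iii), every $F\in\cB$ has a limit $F^{v,b}(\omega)$ as $|j|\to\infty$ along this line, and
\begin{equation}\label{limit}
|F(\omega,j)-F^{v,b}(\omega)|\le2\|F\|\,|v|\jap b\jap j^{-1}\qquad\text{if }v\cdot j=b.
\end{equation}
Define
\[
\varpi(v,b,\omega):=e^{\kappa|v|}\jap b^2\re\sum_{m,m'\in\Z\setminus\{0\}}\frac{F^{v,b}_{mv,m'v}(\omega)}{(1+2mb)(1+2m'b)}.
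\]
Since $|1+2mb|\ge\jap b$, the bound \eqref{Fbound} gives $|\varpi|\lesssim\g\epsilon^2=\epsilon\|V\|_{\ta,\tp}$.

Now fix $j$, and let $v=v(j)$ and $b=b(j)$. We claim that, for $k\neq0$,
\begin{equation}\label{zbounds}
|z_k(j)|\le\jap b^{-1}\quad\text{if }k\parallel v,\qquad\qquad|z_k(j)|\le2|k|^{1/\delta}\jap j^{-\mu}\quad\text{if }k\nparallel v.
\end{equation}
The first bound holds because $k$ is then an integer multiple of $v$. The second is trivial if $|k|>|j|^\delta$. If $|k|\le|j|^\delta$, the generator parallel to $k$ competes in the definition of $v(j)$, so $|b|\le|k\cdot j|$. Then \eqref{cramer} gives $|j|\le2|j|^\delta|k\cdot j|$, which proves the claim.

Split the sum in \eqref{Omega} into three parts, and use \eqref{Fbound} and \eqref{zbounds} in each.
\begin{itemize}
\item The terms where neither $k$ nor $k'$ is parallel to $v$ add up to $O(\g\epsilon^2\jap j^{-2\mu})$.
\item The terms where exactly one is parallel to $v$ add up to $O(\g\epsilon^2\jap b^{-1}\jap j^{-\mu})$.
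\item In the remaining terms we replace $F_{k,k'}$ by $F_{k,k'}^{v,b}$, which produces $\varpi(v,b,\omega)\jap b^{-2}e^{-\kappa|v|}$. By \eqref{limit} and $|v|\le|k|$, the error is $O(\g\epsilon^2\jap b^{-1}\jap j^{-1})$.
\end{itemize}
The first part defines $\Theta^{(2)}$. The second part and the last error define $\Theta^{(1)}$.
\end{proof}

\section{Measure estimates}\label{sec:meas}

The following lemma applies to any small element of $\cB$.

\begin{lemma}\label{lem:meas}
Let $N\ge2$ and $\tau_N:=(d+2)(6N+1)^{2N+1}$. For $\lambda\in\cB$ with $\|\lambda\|\le\g$, let $\cO_N(\lambda)$ be the set of $\omega\in\tR$ such that
\begin{equation}\label{meln}
\Big|\omega\cdot\ell+n+\sum_{i=1}^N\sigma_i\lambda(\omega,j_i)\Big|\ge\g\jap\ell^{-\tau_N}
\end{equation}
for all $(\ell,n)\in\Z^{d+1}\setminus\{0\}$, $\sigma\in\{0,\pm1\}^N$ and $\bj=(j_1,\dots,j_N)\in(\Z^2)^N$. Then $\cO_N(\lambda)$ is Cantor-like and
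\[
\meas(\tR\setminus\cO_N(\lambda))\le C(d,N)\,\g.
\]
\end{lemma}
\begin{proof}
In this proof the constants depend only on $d$ and $N$. The set is compact, and the case $\sigma=0$ shows that its points have no rational coordinate. So it is Cantor-like.

For the measure bound we may assume that $\lambda$ is real, since taking the real part can only decrease the left side of \eqref{meln}. We may also assume $(N+1)\g\le1$, since otherwise the bound is trivial. Then \eqref{meln} holds for $\ell=0$.

Fix $\ell\ne0$, $n$ and $\sigma$, and let $\cR$ be the set of $\omega$ for which \eqref{meln} fails for some $\bj$. On $\cR$ we have
\begin{equation}\label{slab}
|\omega\cdot\ell+n|\le(N+1)\g,
\end{equation}
so $\cR$ is empty unless $|n|\lesssim|\ell|$. It is therefore enough to prove
\begin{equation}\label{goal}
\meas\cR\lesssim_N\g|\ell|^{-d-2}
\end{equation}
and to sum over $n$, $\sigma$ and $\ell$.

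If $g:\tR\to\R$ has Lipschitz constant at most $|\ell|-1$, then $\omega\cdot\ell+g(\omega)$ increases at rate at least one in the direction of $\ell$. By Fubini's theorem,
\begin{equation}\label{sublevel}
\meas\{\omega\in\tR:|\omega\cdot\ell+g(\omega)|\le t\}\lesssim t.
\end{equation}
For $|\ell|<N+1$, this and \eqref{slab} give \eqref{goal}. From now on $|\ell|\ge N+1$.

For $H\ge1$, let $E_H(j)$ be the intersection of all integer lines of height at most $H$ through $j$, or $\R^2$ if there is none. There are $O(H^3)$ lines of height at most $H$, and $E_H(j)$ is an intersection of at most two of them. So $E_H$ takes $O(H^6)$ values. Such a line contains $j$ if and only if it contains $E_H(j)$. Hence
\begin{equation}\label{close}
E_H(j)=E_H(j')\quad\Longrightarrow\quad\rho(j,j')\le H^{-1}.
\end{equation}
Set
\[
H_0:=|\ell|^{d+2},\qquad H_{m+1}:=H_m^{6N+1},\qquad T_m(\bj):=\big(E_{H_m}(j_1),\dots,E_{H_m}(j_N)\big),
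\]
so that $H_{2N+1}=|\ell|^{\tau_N}$. The entries of $T_m(\bj)$ are affine spaces that decrease with $m$, and the sum of their dimensions lies between $0$ and $2N$. Thus for each $\bj$ there is $m\in\{0,\dots,2N\}$ with $T_m(\bj)=T_{m+1}(\bj)$. We then say that $\bj$ is \emph{$m$-stable}.

For each $m\le 2N$, group the $m$-stable tuples by the value of $T_m$ and choose one representative in each group. There are $\lesssim_NH_m^{6N}$ representatives. If $\bj^*$ represents $\bj$, then
\[
T_{m+1}(\bj)=T_m(\bj)=T_m(\bj^*)=T_{m+1}(\bj^*).
\]
By \eqref{close}, $|\lambda(\omega,j_i)-\lambda(\omega,j_i^*)|\le\g/H_{m+1}$ for all $i$ and $\omega$. Consequently every $\omega\in\cR$ satisfies
\[
\Big|\omega\cdot\ell+n+\sum_i\sigma_i\lambda(\omega,j_i^*)\Big|\le\frac{(N+1)\g}{H_{m+1}}
\]
for some $m\le2N$ and one of the corresponding representatives $\bj^*$. Each function $\lambda(\cdot,j)$ has Lipschitz constant at most $\g^{-1}\|\lambda\|\le1$, so \eqref{sublevel} applies. We conclude that
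\[
\meas\cR\lesssim_N\sum_{m=0}^{2N}H_m^{6N}\frac{\g}{H_{m+1}}=\sum_{m=0}^{2N}\frac\g{H_m}\lesssim_N\g|\ell|^{-d-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Fix $\tau:=\tau_2$, which depends only on $d$. Take $\lambda$ and $G$ from Theorem \ref{thm:kam} and $\Omega_j$ from \eqref{Omega}, and set
\[
\cC:=\cO_2(\lambda),\qquad\cC_N:=\cC\cap\cO_N(\lambda).
\]
Lemma \ref{lem:meas} gives the measure bounds. The divisors $\td_\ell^\lambda$ have the form \eqref{meln} with $N=2$, so $\cC\subseteq\cO_\infty$ and $\Omega_j=|j|^2+\lambda(\omega,j)$ on $\cC$. Now (i) follows from Theorem \ref{thm:kam} and Lemma \ref{lem:alg}, and (ii) is Proposition \ref{prop:exp}. For (iii), apply \eqref{meln} with $n=\sum_j|j|^2L_j$, listing each $j$ exactly $|L_j|$ times with the sign of $L_j$, and taking $\sigma_i=0$ in the remaining places.
\end{proof}

\section{Nonlinear stability results}

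\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $\omega\in\cC':=\cC_3$, and take $\epsilon_*$ so small that $\|G(\f)^{\pm1}\|_{\cL(\fH^p)}\le5/4$. In the rest of the proof the constants may also depend on $\g$ and $P$, but not on $\omega$. We write $u^+:=u$ and $u^-:=\bar u$.

By (H$P$) and the algebra property of $\fH^p$, the nonlinearity $f(\f,u):=\partial_{y_2}P(\f+\bK x,u,\bar u)$ is continuous, and uniformly Lipschitz in $u$, on a small ball of $\fH^p$. Moreover $f=f_2+O(\|u\|_p^3)$, where
\[
f_2(\f,u)=\sum_{\ell\in\Z^d,\ \sigma\in\{\pm\}^2}c^\sigma_\ell\,e^{\im\ell\cdot(\f+\bK x)}u^{\sigma_1}u^{\sigma_2},\qquad\sum e^{\ta|\ell|}|c_\ell^\sigma|<\infty.
\]
The invariance of $P$ forces $\ell\cdot\vec1=d_2-d_1$ in each of its monomials. Since $f_2$ comes from those with $d_1+d_2=3$, only modes with $\ell\cdot\vec1$ odd occur in $f_2$.

Expanding $G$ and $G^{-1}$ as in \eqref{op}, we find
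\[
G(\f)^{-1}f_2(\f,G(\f)u)=\sum_{\ell,\sigma,j_1,j_2}Q^\sigma_\ell(j_1,j_2)\,e^{\im\ell\cdot\f}\,u_{j_1}^{\sigma_1}u_{j_2}^{\sigma_2}\,e_j,\qquad j:=\pi(\ell)+\sigma_1j_1+\sigma_2j_2.
\]
Each $Q_\ell^\sigma$ is a convolution, in $\ell$, of $c^\sigma$ with one coefficient of $G^{-1}$ and two coefficients of $G$, possibly conjugated. Hence
\begin{equation}\label{Q}
\sum_{\ell,\sigma}e^{a|\ell|}\sup_{j_1,j_2}|Q_\ell^\sigma|\le|G^{-1}|_a|G|_a^2\sum_{\ell,\sigma} e^{a|\ell|}|c_\ell^\sigma|\le C.
\end{equation}
The modes of $G^{\pm1}$ satisfy $\ell\cdot\vec1=0$, so $Q_\ell^\sigma$ also vanishes unless $\ell\cdot\vec1$ is odd. In particular $Q^\sigma_0=0$.

Let $\Omega:=\diag(\Omega_j)$ and $u(t)=G(\omega t)e^{-\im t\Omega}y(t)$. The operators $e^{\im t\Omega}$ form a strongly continuous group of isometries of $\fH^p$. By Theorem \ref{thm:red}(i), equation \eqref{NLS} becomes the ordinary differential equation in $\fH^p$
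\begin{equation}\label{ode}
\im\dot y=e^{\im t\Omega}G^{-1}f(\omega t,Ge^{-\im t\Omega}y)=\sum_{\ell\ne0,\sigma,j_1,j_2}Q_\ell^\sigma(j_1,j_2)\,e^{\im t\Phi}\,y_{j_1}^{\sigma_1}y_{j_2}^{\sigma_2}\,e_j+O(\|y\|_p^3),
\end{equation}
where $\Phi:=\omega\cdot\ell+\Omega_j-\sigma_1\Omega_{j_1}-\sigma_2\Omega_{j_2}$. By \eqref{melnikov}, $|\Phi|\ge\g|\ell|^{-\tau_3}$. Define
\[
B_t(y,\tilde y):=\sum_{\ell\ne0,\sigma,j_1,j_2}\frac{Q_\ell^\sigma(j_1,j_2)}{\Phi}\,e^{\im t\Phi}\,y_{j_1}^{\sigma_1}\tilde y_{j_2}^{\sigma_2}\,e_j.
\]
The algebra property of $\fH^p$ and \eqref{Q} give
\[
\|B_t(y,\tilde y)\|_p\le C\sum_{\ell,\sigma}|\ell|^{\tau_3}w_\ell^p\sup_{j_1,j_2}|Q_\ell^\sigma|\,\|y\|_p\|\tilde y\|_p\le C\|y\|_p\|\tilde y\|_p.
\]
When we differentiate $y+B_t(y,y)$, the derivative of $e^{\im t\Phi}$ cancels the quadratic term of \eqref{ode}. Since $\dot y=O(\|y\|_p^2)$, we get
\[
\frac{d}{dt}\big(y+B_t(y,y)\big)=B_t(\dot y,y)+B_t(y,\dot y)+O(\|y\|_p^3)=O(\|y\|_p^3).
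\]
We have $\|y(0)\|_p\le\frac54r$. So, for $r$ small and as long as $\|y\|_p\le\frac32r$,
\[
\|y(t)\|_p\le\tfrac54r+C(r^2+|t|r^3).
\]
If $r_*$ and $T_*$ are small enough, the right side is less than $\frac32r$ for $r<r_*$ and $|t|\le T_*r^{-2}$. By continuity the solution of \eqref{ode} exists for these times, and $\|u(t)\|_p\le\frac54\cdot\frac32r<2r$.
\end{proof}

\end{document}
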